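\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Positivity bounds on the small $x$ gluon density from vector meson
photoproduction in ultraperipheral collisions at the LHC.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that exclusive $J/\psi$ and $\Upsilon$ photoproduction gives a lower
limit on the small $x$ gluon density without any model of the skewed parton
distributions. Positivity and leading order evolution imply a sharp upper
bound on the amplitude, which we evaluate explicitly. For a nearly flat input
gluon and a sea rising roughly as $x^{-0.2}$, the gluon at the smallest $x$
reached at the LHC can lie at most 9\% ($J/\psi$) or 5\% ($\Upsilon$) below the
value extracted at this order with the Shuvaev formula. An upper limit
requires one further parameter.
\end{abstract}

Exclusive $J/\psi$ production has now been measured in ultraperipheral
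proton-proton collisions (UPC) at $\sqrt s=13$ TeV up to rapidity $y=4.5$
\cite{LHCb}. These data realize the program of Rebyakova, Strikman and Zhalov
\cite{RSZ}, who proposed to use the process to measure the gluon density down
to $x\approx10^{-5}$. Their proposal takes the amplitude to be proportional to
$xg(x)$. However, the two exchanged gluons carry very different momenta, and
the quantity measured is a generalized parton distribution (GPD) at the point
$x=\xi$, where $\xi$ is the skewness. In this paper we determine what such a
measurement implies for the ordinary gluon density when the $\xi$ dependence
of the GPD is left free.

Present extractions are done at next-to-leading order (NLO). They reach
$x\approx3\cdot10^{-6}$ with a quoted error of 5--7\% \cite{Flett}, and gluon
points obtained in the same approach now enter fits together with HERA data
\cite{BFMR}. The GPD is related there to $xg$ by the Shuvaev transform
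\cite{Shuvaev,SGMR}. Kumeri\v cki and M\"uller showed that this relation is a
model, since the neglected partial waves can contribute with the same power of
$\xi$ \cite{KM}. Dutrieux, Winn and Bertone estimated its uncertainty at
leading order (LO) as 10--20\% for $J/\psi$ and 2--4\% for $\Upsilon$
\cite{DWB}. They assumed a 60\% band for the input GPD at $x=\xi$ and stressed
that this band has to be chosen by hand. A prescription for skewness in the
dipole picture, at leading logarithmic accuracy, is given in \cite{KSS}.

We replace the assumed band by positivity. Inequalities between GPDs and
parton densities are well known \cite{MR,pos,Pobylitsa}, and Martin and Ryskin
already combined one with a numerical study of the evolution of several inputs
\cite{MR}. At $x=\xi$ the inequalities involve the density at zero momentum
fraction, so for a rising gluon they say nothing. We impose them at a lower
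scale and integrate exactly over the evolution. This gives three results which,
to our knowledge, are new:
(i) the largest amplitude compatible with given parton densities, in closed form
for power-like input, with the exact condition for it to be finite;
(ii) an explicit lower limit on the gluon density at the hard scale, for every
input with bounded local exponents;
(iii) a proof that positivity gives no upper limit on the gluon density, and an
upper limit in terms of one extra number.

At LO the forward photoproduction cross section for a heavy vector meson $V$
is \cite{LO}
\begin{equation}
\frac{d\sigma_{\gamma p\to Vp}}{dt}\bigg|_{t_{min}}=
\frac{\Gamma_{ee}M_V^3\pi^3}{48\alpha_{em}}\,
\frac{\alpha_s^2}{\mu^8}\,F^2\,(1+R^2),\qquad F=h_g(\xi,\xi;\mu).
\label{cs}
\end{equation}
Here $\mu=M_V/2$, $2\xi\simeq M_V^2/W_{\gamma p}^2$, and $R$ is the ratio of
the real to the imaginary part of the amplitude. In UPC the high energy photon
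corresponds to $2\xi=M_Ve^{-y}/\sqrt s$. We regard $|F|$ as measured, after
the usual corrections for the photon flux, gap survival and $R$ \cite{Flett}.

We denote by $h_g$ and $H_q$ the helicity conserving combinations
$H-\xi^2E/(1-\xi^2)$ for gluons and singlet quarks, in the conventions of
\cite{Diehl}, and put $h_q=\sqrt{x^2-\xi^2}\,H_q$. At the input scale
$\mu_0<\mu$ the forward limits of $h_g$ and $h_q$ are $f_g=xg$ and
$f_q=x\sum(q+\bar q)$. As usual $h_g$ and $H_q$ are continuous at $x=\xi$, and
$f_a$ grow at most as a power of $1/x$. Positivity is the statement that for
$x>\xi$ the GPD is a scalar product of spectator states \cite{pos,Pobylitsa}:
\begin{equation}
h_a(x,\xi;\mu_0)=\langle\Psi_a(x_2)|\Psi_a(x_1)\rangle,\qquad
\|\Psi_a(x)\|^2=f_a(x),\qquad x_{1,2}=\frac{x\pm\xi}{1\pm\xi}.
\label{gram}
\end{equation}
This is all we assume about the $\xi$ dependence.

The evolution depends on $\tau=\int_{\mu_0^2}^{\mu^2}d\ln\mu'^2\,\alpha_s/2\pi$.
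We take three light flavors and define
\[
d=(x+k)^2-\xi^2,\qquad \rho=(x^2-\xi^2)/d,\qquad \bar\rho=k^2/d .
\]
For $x>\xi$ the LO equations \cite{Diehl} can be written, with $k_0\to0$, as
\begin{align}
\partial_\tau h_g(x)={}&\int_{k_0}^\infty\! dk\Big[\frac3k(1+\rho^2+\bar\rho^2)\,h_g(x+k)
+\frac43(1+\bar\rho)H_q(x+k)\Big]\nonumber\\
&-3\Big[\ln\frac{x^2-\xi^2}{k_0^2}-\frac32\Big]h_g(x),\nonumber\\
\partial_\tau H_q(x)={}&\int_{k_0}^\infty\! dk\Big[\frac4{3k}(1+\rho)H_q(x+k)
+\frac{3(\rho+\bar\rho)}{d}\,h_g(x+k)\Big]\nonumber\\
&-\frac43\Big[\ln\frac{x^2-\xi^2}{k_0^2}-\frac32\Big]H_q(x).
\label{evol}
\end{align}
The emission kernels are nonnegative and the virtual terms exponentiate. Every
term of the iterated solution therefore has a nonnegative kernel, and this
property survives the limits $k_0\to0$ and $x\to\xi$. The equations are also
invariant under a common rescaling of $x$ and $\xi$. Hence
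\begin{equation}
F=\sum_{a=g,q}\int_1^\infty w_a(dz)\,h_a(\xi z,\xi;\mu_0),\qquad w_a\ge0,
\label{w}
\end{equation}
where the measures $w_a$ depend only on $\tau$. These weights were studied
numerically in \cite{DWB}.

We shall need only certain integrals of $w_a$. Let $r=\sqrt{z^2-1}$,
$\sigma_g=0$, $\sigma_q=1/2$, and
\begin{align}
\Phi^a_\nu(z)&=\Big(\frac rz\Big)^{2\sigma_a}z^{-\nu}\,
{}_2F_1\Big(\frac\nu2+\sigma_a,\frac{\nu+1}2+\sigma_a;\nu+\frac52;\frac1{z^2}\Big)
\nonumber\\
&=r^{-\nu}\,{}_2F_1\Big(\frac\nu2+\sigma_a,\frac\nu2+2-\sigma_a;\nu+\frac52;-\frac1{r^2}\Big).
\label{Phi}
\end{align}
The functions $h_a=A_a\xi^{-\nu}\Phi_\nu^a(x/\xi)$ are the Shuvaev transforms
of $f_a=A_ax^{-\nu}$; see Eq.~(22) of \cite{SGMR}. They solve Eq.~(\ref{evol})
when the vector $A_a$ evolves with the forward matrix
${\cal E}(\nu)=\exp[\tau P(\nu)]$ \cite{Shuvaev,SGMR}. In terms of the harmonic
sum $S=\psi(\nu+2)+\gamma_E$,
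\begin{align}
P_{gg}&=\frac6{\nu(\nu+1)}+\frac6{(\nu+2)(\nu+3)}-6S+\frac92,&
P_{gq}&=\frac8{3\nu(\nu+1)}+\frac4{3(\nu+2)},\nonumber\\
P_{qq}&=2+\frac4{3(\nu+1)(\nu+2)}-\frac83S,&
P_{qg}&=\frac3{\nu+1}-\frac6{(\nu+2)(\nu+3)}.
\label{P}
\end{align}
We use these solutions only as a mathematical basis. For $\nu>0$ they give
\begin{equation}
\int w_a\,\Phi^a_\nu=\phi_\nu\,{\cal E}_{ga}(\nu),\qquad
\phi_\nu\equiv\Phi_\nu^g(1)=\frac{2^{\nu+3}\,\Gamma(\nu+5/2)}{\sqrt\pi\,\Gamma(\nu+4)} .
\label{mom}
\end{equation}
At large $\nu$ the off-diagonal elements of $P$ are $O(1/\nu)$. Hence
${\cal E}_{gq}=O(\nu^{-1})$ and ${\cal E}_{gg}=e^{\tau P_{gg}}+O(\nu^{-2})$,
with $e^{\tau P_{gg}}\sim{\rm const}\cdot\nu^{-6\tau}$. A term in Eq.~(\ref{w})
proportional to the input $h_g$ or $H_q$ exactly at $z=1$ would prevent
${\cal E}_{ga}$ from vanishing as $\nu\to\infty$. So for $\tau>0$ this point,
at which positivity is useless, carries no weight.

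The Cauchy--Schwarz inequality applied to Eq.~(\ref{gram}) now gives
\begin{equation}
|F|\le F_+\equiv\sum_a\int w_a(dz)\,B_a(z),\qquad B_a=\sqrt{f_a(x_1)f_a(x_2)} .
\label{Fplus}
\end{equation}
This holds for any $\xi$ and any nonnegative parton densities. To see that it
cannot be improved, take
\begin{equation}
h_a=B_a\,e^{-\kappa\Delta^2/2},\qquad
\Delta=\ln\frac{z+1}{z-1}=u(x_1)-u(x_2),\qquad u(x)=\ln\frac x{1-x}.
\label{gauss}
\end{equation}
A Gaussian is a positive definite kernel, so these inputs have the form
(\ref{gram}). They are continuous at $x=\xi$ and have the same forward limit
for all $\kappa>0$. By monotone convergence $F\to F_+$ as $\kappa\to0$, and by
dominated convergence $F\to0$ as $\kappa\to\infty$. Thus every value
$0<F<F_+$ occurs. In particular, positivity alone gives no upper limit on the
gluon density in terms of $F$.

Polynomiality does not narrow this range in the Regge limit
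$f_a\propto x^{-\lambda}$, $\lambda>0$, $x\ll1$. There the functions $h_g$ and
$H_q$ of Eq.~(\ref{gauss}) are Gaussian averages over $\omega$ of
\[
(z+1)^{-b+i\omega}(z-1)^{-b-i\omega}=\frac{\Gamma(2b)}{|\Gamma(b+i\omega)|^2}
\int_0^1dv\,\frac{v^{b-i\omega-1}(1-v)^{b+i\omega-1}}{(z+2v-1)^{2b}},
\]
with $b=\lambda/2+\sigma_a$. The prefactor grows only exponentially with
$\omega$, so the average is a double distribution with an integrable profile.

Next we evaluate $F_+$ in the Regge limit, where
$B_a=A_a\xi^{-\lambda}r^{-\lambda}$. For $\lambda\ge0$ we use the expansion
\begin{equation}
r^{-\lambda}=\sum_{k=0}^\infty c_k^a\,\Phi^a_{\lambda+2k}(z),\qquad
c^a_k=\frac{(\lambda/2+\sigma_a)_k\,(\lambda/2+2-\sigma_a)_k}{k!\,(\lambda+3/2+k)_k}\ge0 .
\label{exp}
\end{equation}
This is a hypergeometric inversion of standard type. To check it, insert the
second form of Eq.~(\ref{Phi}). For $n\ge1$ the coefficient of
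$r^{-\lambda-2n}$ is proportional to $\sum_{k=0}^n(b_k-b_{k-1})=0$, where
\[
b_k=\frac{(-1)^k\,\Gamma(\lambda+5/2+k)}{k!\,(n-k-1)!\,\Gamma(\lambda+5/2+k+n)},
\qquad b_{-1}=b_n=0 .
\]
For convergence put $z=\cosh\theta$. Up to powers of $k$ one has
$c_k^a\sim4^{-k}$, while Eq.~(\ref{volt}) below gives
$\Phi^a_\nu=O(|2e^{-\theta}|^\nu)$ locally uniformly in ${\rm Re}\,\theta>0$.
Both sides of Eq.~(\ref{exp}) are therefore analytic in this half-plane, and
they agree for all $z>1$.

All terms are nonnegative, so we may integrate them one by one with
Eq.~(\ref{mom}). For $f_a=A_ax^{-\lambda_a}$ we obtain
\begin{align}
F_+&=\sum_aA_a\xi^{-\lambda_a}\big[\phi_{\lambda_a}{\cal E}_{ga}(\lambda_a)+D_a\big],
\nonumber\\
D_a&=\int w_a\,(r^{-\lambda_a}-\Phi^a_{\lambda_a})
=\sum_{k\ge1}c^a_k\,\phi_{\lambda_a+2k}\,{\cal E}_{ga}(\lambda_a+2k).
\label{D}
\end{align}
The first term in brackets is the Shuvaev result. The second is the largest
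total contribution which the higher partial waves of \cite{KM} can make.
Stirling's formula gives $c_k^a\phi_{\lambda+2k}\propto k^{\lambda-1}$ at large
$k$. Hence for $0\le\lambda_a<1$ the sum $D_q$ always converges, whereas
\begin{equation}
D_g<\infty\quad\mbox{if and only if}\quad
\lambda_g<6\tau=\int_{\mu_0^2}^{\mu^2}\frac{N_c\alpha_s}{\pi}\,d\ln\mu'^2 .
\label{thr}
\end{equation}
For a steeper gluon the inputs (\ref{gauss}) make $F$ arbitrarily large. For a
gluon growing only as a power of $\ln(1/x)$ the bound is finite for every
$\tau>0$. Note also that $D_g=0$ at $\lambda_g=0$: for a flat input gluon the
Shuvaev GPD is the largest one allowed.

A measurement of the gluon density should not presuppose a power law, and we
now drop this assumption. The quantity we bound is
\begin{equation}
\bar G=\frac{16}\pi\int_0^1dv\,v^{3/2}(1-v)^{1/2}\,\big[xg(x,\mu^2)\big]_{x=\xi/(2v)} .
\label{G}
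\end{equation}
It is the gluon density at the hard scale, averaged with a normalized weight
centered at $x\approx0.87\,\xi$ and of width $0.45$ in $\ln x$. The Shuvaev
formula is the statement $F=\bar G$ \cite{HL}. We write
$\bar G=\bar G_g+\bar G_q$ for the nonnegative parts generated by the input
gluons and quarks.

Suppose that for $x\le x_0$ the inputs are positive and satisfy
\begin{equation}
\lambda_a-\Lambda\le-\frac{d\ln f_a}{d\ln x}\le\lambda_a,\qquad
0\le\lambda_a<1,\quad\lambda_g<6\tau,\quad0\le\Lambda\le1 .
\label{slope}
\end{equation}
For $x\ge x_0$ we require only that $\sqrt{f_a}$, continued by zero to $x>1$,
is continuous with a bounded derivative. Our main result is
\begin{equation}
|F|\le\sum_a(1+\varepsilon_a)\,\bar G_a,\qquad\mbox{so that}\qquad
\bar G\ge\frac{|F|}{1+\max_a\varepsilon_a},
\label{main}
\end{equation}
where
\begin{equation}
\varepsilon_a=\frac{2^\Lambda D_a+\Lambda K_a}{N_a},\qquad
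K_a=\phi_{\lambda_a+1}\,{\cal E}_{ga}(\lambda_a+1).
\label{eps}
\end{equation}
Here $N_a$ is the value of $\bar G_a$ for the reference input
$(x/\xi)^{-\lambda_a}\Theta(x_0-x)$. Thus $\varepsilon_a$ depends only on
$\lambda_a$, $\Lambda$, $\tau$ and $L=\ln(x_0/\xi)$. If $\ln f_a$ is concave in
$\ln x$ for $x\le x_0$, as for $x^{-\lambda}(1-x)^n$, the lower limit in
Eq.~(\ref{slope}) is not needed and one may set $\Lambda=0$. At fixed $x_0$,
Eq.~(\ref{main}) holds up to relative corrections $O(\xi^{1-\delta})$ for any
$\delta>0$.

The proof uses three properties of the functions (\ref{Phi}). First, for
$\nu\ge0$ the product $r^\nu\Phi^a_\nu$ is a nondecreasing function of $z$ which
tends to 1. This follows from Euler's integral for the second form in
Eq.~(\ref{Phi}). Second, $\Phi^a_\nu/z\le\Phi^a_{\nu+1}$. Indeed, the series in
the first form has the coefficients
$(\nu+2\sigma_a)_{2n}/[4^nn!\,(\nu+5/2)_n]$, which do not decrease under
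$\nu\to\nu+1$. Third, with $Y_0=e^\theta/2$,
\begin{equation}
\Phi^a_\nu(z)=\int_{Y\ge Y_0}m_a(z,dY)\,Y^{-\nu},\qquad m_a\ge0,\qquad \nu\ge-3/2 .
\label{m}
\end{equation}
This follows from the argument used for the Marchenko kernel in scattering
theory. Write $\Phi^a_\nu=Y_0^{-\nu}(1-e^{-2\theta})^{3/2}j(\theta)$. The
hypergeometric equation becomes $j''-(2\nu+3)j'=v_aj/\sinh^2\theta$, with
$v_g=15/4$, $v_q=3/4$ and $j(\infty)=1$. Equivalently,
\begin{equation}
j(\theta)=1+\int_\theta^\infty\frac{v_a\,d\theta'}{\sinh^2\theta'}\,j(\theta')
\int_0^{\theta'-\theta}d\ell\,e^{-(2\nu+3)\ell}.
\label{volt}
\end{equation}
The iteration of this Volterra equation converges uniformly in $\nu\ge-3/2$.
Each term is the Laplace transform in $\nu$ of a positive measure on the
positive half-line, which proves Eq.~(\ref{m}).

Now define $S_a(z)=\int m_a(z,dY)f_a(\xi Y)$. Then
\begin{equation}
\bar G_a=\int w_a(dz)\,S_a(z).
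\label{GS}
\end{equation}
Indeed, both sides are integrals of $f_a$ against positive measures, and by
Eqs.~(\ref{mom}) and (\ref{G}) these measures have the same Mellin transform.
It remains to compare $B_a$ with $S_a$. We drop the index $a$, consider the
region $Y_0<e^L$, and for the moment set $x_{1,2}=\xi(z\pm1)$ and use
Eq.~(\ref{slope}) for all arguments.

The function $U(Y)=Y^\lambda f(\xi Y)$ is nondecreasing and $Y^{-\Lambda}U(Y)$
is nonincreasing. Since $z\pm1=Y_0(1\pm e^{-\theta})^2$, we have
\begin{equation}
B=r^{-\lambda}\sqrt{U(z+1)U(z-1)}\le r^{-\lambda}(1+e^{-\theta})^\Lambda\,U(Y_0),
\qquad S\ge U(Y_0)\,\Phi_\lambda .
\label{BS}
\end{equation}
In the concave case $\sqrt{U(z+1)U(z-1)}\le U(r)\le U(Y_0)$, which is the same
estimate with $\Lambda=0$. It follows that
\[
B-S\le U(Y_0)\,\Phi_\lambda\,Q,\qquad
Q=\frac{(1+e^{-\theta})^\Lambda}{r^\lambda\Phi_\lambda}-1\ge0 .
\]
As $z$ grows, $U(Y_0)$ does not decrease and $Q$ does not increase.
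Chebyshev's integral inequality for the measure $w\,\Phi_\lambda$ then gives
\begin{equation}
\int' w\,(B-S)\le\frac{\int' w\,\Phi_\lambda Q}{\int' w\,\Phi_\lambda}\,\int' w\,S ,
\label{cheb}
\end{equation}
where the prime means $Y_0<e^L$. The denominator is at least $N$ by
Eqs.~(\ref{m}) and (\ref{GS}), because $Y<e^L$ implies $Y_0<e^L$. In the
numerator we use $(1+e^{-\theta})^\Lambda-1\le\Lambda/z$ and the second
property:
\[
\Phi_\lambda Q\le2^\Lambda(r^{-\lambda}-\Phi_\lambda)+\Lambda\,\Phi_{\lambda+1}.
\]
The integral of the right side over all $z$ is $2^\Lambda D+\Lambda K$. This
gives Eq.~(\ref{eps}).

We must still estimate what was left out. In the primed region the replacement
of $x_{1,2}$ by $\xi(z\pm1)$ changes $B$ by a relative amount $O(\xi)$. By
Eq.~(\ref{m}), the measures $m_a$ have total masses $\Phi_0^g=1$ and
$\Phi^q_0=1-O(z^{-2})$, and first moments $\Phi^g_{-1}=z$ and $\Phi^q_{-1}=r$.
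Hence $\int m_a\,(Y-Y_0)$ is bounded uniformly in $z$, and arguments above $x_0$
change Eq.~(\ref{BS}) only by $O(\xi)$. For the same reason both $B$ and $S$
equal $f(\xi z)+O(\xi)$ when $Y_0>e^L$, and both vanish for $z>2/\xi$. By
Eq.~(\ref{D}), $\int w_a\,r^{-\delta}$ is finite for small $\delta>0$, so the
interval $z<2/\xi$ has weight $O(\xi^{-\delta})$. The omitted terms are
therefore $O(\xi^{1-\delta})$. Since $\bar G_a$ stays away from zero as
$\xi\to0$, owing to the poles of $P_{ga}$ at $\nu=0$, this completes the proof
of Eq.~(\ref{main}).

To obtain numbers we need a lower bound on $N_a$, which involves only forward
evolution. With $s_n=n+4.71\,\tau$ and $L>s_0$ we have
\begin{equation}
N_g\ge e^{-\tau/2}\Big[\frac{e^{-\lambda s_0}(L-s_0)}{L+\ln2}+J\Big],\qquad
N_q\ge\frac49\,e^{-\tau/2}J,
\label{N}
\end{equation}
\[
J=\sum_{n\ge1,\ s_n<L}\frac{(6\tau)^n}{n!\,(n-1)!}
\int_{s_n}^Ld\ell\,(\ell-s_n)^{n-1}e^{-\lambda\ell}.
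\]
To derive this, regard Eq.~(\ref{P}) as Laplace transforms with respect to the
shift in $\ln x$. Drop $P_{qg}$ and the last term of $P_{gq}$, which are
transforms of positive kernels. What remains of $P_{gq}$ is $4/9$ of the pole
term $6/[\nu(\nu+1)]$ of $P_{gg}$. Expand in the number $n$ of pole terms. The
factor $\nu^{-n}$ gives the density $\ell^{n-1}/(n-1)!$. All other factors
combine into a random shift $s\ge-\ln2$ with total weight at least
$e^{-\tau/2}$. Its mean receives $n$ from $(\nu+1)^{-n}$ and $-0.14$ from the
average (\ref{G}). Per unit $\tau$ it also receives $\pi^2-31/6<4.71$ from the
rest of $P_{gg}$, or $2.72$ from $P_{qq}$. So the mean is below $s_n$. The
integral in $J$ is a convex nonincreasing function of the shift, and Jensen's
inequality applies. For $n=0$ we first replace $\Theta(L-s)$ by its convex
minorant $\max(L-s,0)/(L+\ln2)$.

For an illustration we take $\mu_0=1$ GeV and one-loop running with
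$\alpha_s(\mu_0)=0.5$. This gives $\tau=0.061$ for $J/\psi$ and $0.166$ for
$\Upsilon$, which we round to $0.06$ and $0.16$. At $\sqrt s=13$ TeV and
$y=4.5$ one has $\xi=1.3\cdot10^{-6}$ and $4\cdot10^{-6}$, so that
$x_0\approx0.01$ corresponds to $L=9$ and $L=8$. The resulting constants are
listed in Table~\ref{tab}. We summed three terms of Eq.~(\ref{D}) and replaced
the remainder by the integral of its large $k$ form. For example, the entry
$D_g$ for $J/\psi$ at $\lambda_g=0.1$ is $0.052+0.025+0.016+0.22$.

\begin{table}
\begin{center}
\begin{tabular}{c|cc|ccc|cc}
\hline
 & $a$ & $\lambda_a$ & $D_a$ & $K_a$ & $N_a$ &
$\varepsilon_a$, $\Lambda=0$ & $\varepsilon_a$, $\Lambda=0.1$\\
\hline
$J/\psi$    & $g$ & 0   & 0     & 1.19 & 5.2  & 0     & 2.3\%\\
$\tau=0.06$ & $g$ & 0.1 & 0.32  & 1.17 & 3.3  & 9.7\% & 14\%\\
$L=9$       & $g$ & 0.2 & 1.03  & 1.17 & 2.3  & 45\%  & 54\%\\
            & $q$ & 0.2 & 0.046 & 0.11 & 0.66 & 7.0\% & 9.2\%\\
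\hline
$\Upsilon$  & $g$ & 0   & 0     & 1.09 & 14   & 0     & 0.8\%\\
$\tau=0.16$ & $g$ & 0.1 & 0.067 & 1.01 & 8.2  & 0.9\% & 2.2\%\\
$L=8$       & $g$ & 0.2 & 0.15  & 0.95 & 5.0  & 3.0\% & 5.2\%\\
            & $q$ & 0.2 & 0.065 & 0.22 & 1.9  & 3.5\% & 4.9\%\\
\hline
\end{tabular}
\caption{Limits on the excess of the amplitude over the Shuvaev value.
$D_a$, $K_a$ and $\varepsilon_a$ are rounded up. $N_a$ is the bound (\ref{N}),
rounded down.}
\label{tab}
\end{center}
\end{table}

Consider an input whose gluon exponent stays between $-0.1$ and $0$ and whose
quark exponent stays between $0.1$ and $0.2$. Then
\begin{equation}
\bar G\ge0.91\,|F|\quad(J/\psi),\qquad\qquad\bar G\ge0.95\,|F|\quad(\Upsilon),
\label{num}
\end{equation}
whatever the $\xi$ dependence of the GPD, and however large the input GPD is at
$x=\xi$. Hence a gluon of this kind which falls short of the data by a larger
margin cannot be rescued by a skewness effect. The $\Upsilon$ limit holds for
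all gluon exponents in the table. The $J/\psi$ limit weakens quickly as
$\lambda_g$ approaches the threshold $6\tau=0.36$. The margins in
Eq.~(\ref{num}) are of the same size as the estimates of \cite{DWB}. Those
estimates are two-sided and refer to one fitted input with an assumed band,
while ours are one-sided and hold for a whole class of inputs.

An upper limit on the gluon needs information which excludes large $\kappa$ in
Eq.~(\ref{gauss}). One number is enough. Suppose that the unit vectors
$\hat\Psi_a=\Psi_a/\sqrt{f_a}$ obey $\|d\hat\Psi_a/du\|^2\le\kappa$. This is a
condition on the first correction to the forward limit, since
$h_a/B_a=1-2\|d\hat\Psi_a/du\|^2\,\xi^2/x^2+\dots$ for $\xi\ll x$. As in the
Mandelstam--Tamm bound of quantum mechanics, it limits the loss of overlap:
\begin{equation}
1-\frac{h_a}{B_a}=\frac12\|\hat\Psi_a(x_1)-\hat\Psi_a(x_2)\|^2
\le\min\Big(\frac{\kappa\Delta^2}2,\,2\Big)\le\frac{2Z}z,\qquad
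Z=\coth\frac1{\sqrt\kappa}.
\label{speed}
\end{equation}
The last step is trivial for $z\le Z$. For $z>Z$ it follows from the convexity
of $\Delta=2\,{\rm artanh}(1/z)$ in $1/z$.

The function $r^\lambda B$ is nondecreasing, and
$r^{-\lambda}/z\le\Phi_{\lambda+1}+r^{-\lambda}-\Phi_\lambda$. Chebyshev's
inequality for the measure $w\,r^{-\lambda}$ therefore gives, with the same
accuracy as before,
\[
\int w_aB_a/z\le\eta_a\int w_aB_a,\qquad \eta_a=(K_a+D_a)/N_a .
\]
If moreover $f_a$ is nonincreasing for $x\le x_0$, then
$S\le f(\xi Y_0)\le(1+e^{-\theta})^\lambda B\le(1+\lambda/z)B$. Combining these
estimates we find, for $2Z\eta_a<1$,
\begin{equation}
F\ge\sum_a\frac{1-2Z\eta_a}{1+\lambda_a\eta_a}\,\bar G_a .
\label{low}
\end{equation}

The Shuvaev GPDs with $\lambda=0.2$ have $\kappa=0.04$ for gluons and $0.18$
for quarks. Allowing $\kappa=1/4$, with $\lambda_g=0$ and $\lambda_q=0.2$, we
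get $\bar G\le2.1\,F$ for $J/\psi$ and $\bar G\le1.5\,F$ for $\Upsilon$. At LHC
energies this limit is much weaker than Eq.~(\ref{num}). It does, however, give
a sufficient condition for the Shuvaev formula. If $\kappa$ is finite and both
local exponents tend to zero from above as $x\to0$, we may take $\lambda_a$ and
$\Lambda$ arbitrarily small by lowering $x_0$. Then $N_a$ becomes arbitrarily
large as $\xi\to0$, and Eqs.~(\ref{main}) and (\ref{low}) give $F/\bar G\to1$.

These results have a limited scope. Like the estimates of \cite{DWB}, they are
derived at LO and leading twist, with linear evolution. The NLO corrections to
$J/\psi$ production are large \cite{LO,Flett}, and beyond LO the weights in
Eq.~(\ref{w}) need not be positive. We have not derived the corresponding
bounds, so Table~\ref{tab} is not an error band for the NLO fits. Positivity at
$\mu_0$ is an assumption. It is preserved by LO evolution \cite{Pobylitsa} but
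can fail for $\overline{\rm MS}$ distributions at low scales \cite{CRS}. Gap
survival, a possible odderon background \cite{RSZ} and the meson wave function
affect the value of $F$ inferred from the data and have to be treated
separately.

In conclusion, at leading order exclusive vector meson production in UPC limits
the small $x$ gluon density from below without a model for skewness. The limit
is close to the Shuvaev value when the input gluon rises slowly. A limit from
above needs further information, such as the parameter $\kappa$ or a process
governed by the forward density. The large $t$ photoproduction with a rapidity
gap proposed in \cite{RSZ} is such a process.

\end{document}
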